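\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[The Agmon--Kato--Kuroda theorem of Ionescu and Schlag]{A short proof of the Agmon--Kato--Kuroda theorem of Ionescu and Schlag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of A.~Ionescu and W.~Schlag on operators $H=-\Delta+L$ in $L^2(\R^d)$, $d\ge2$, with $L$ an admissible perturbation. The discreteness of the nonzero eigenvalues, the rapid decay of their eigenfunctions, the limiting absorption principle, and asymptotic completeness are all deduced from one weighted a priori estimate at complex energies. This estimate is derived directly from the Stein--Tomas restriction theorem. We quote no bound for the free resolvent, and we use neither its boundary values nor the Fredholm alternative.
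\end{abstract}

\maketitle

\section{Introduction}

Scattering theory compares a self-adjoint operator $H=-\Delta+L$ on $L^2(\R^d)$ with $H_0=-\Delta$. If $L$ is weak enough at infinity, one expects {\em asymptotic completeness}: $H$ has no singular continuous spectrum, and the limits
\[ \Omega^{\pm}=\slim_{t\to\mp\infty}e^{itH}e^{-itH_0} \]
exist and map $L^2$ onto the absolutely continuous subspace $L^2_{\rm ac}$ of $H$.

For potentials of size $O((1+|x|)^{-1-\varepsilon})$ this is the Agmon--Kato--Kuroda theorem, which S.~Agmon \cite{Ag} proved through resolvent bounds in weighted $L^2$ spaces. M.~Goldberg and W.~Schlag \cite{GS} treated a class of $L^q$ potentials in $\R^3$ by bringing in the Stein--Tomas theorem (\cite{To}, \cite[Chapter IX]{St}). The latter states that, for $d\ge2$,
\begin{equation}\label{ST}
\|\widehat{g\,d\sigma}\|_{L^{p'}(\R^d)}\le C\|g\|_{L^2(\mathbb{S}^{d-1})},\qquad p=\frac{2d+2}{d+3},\quad p'=\frac{2d+2}{d-1}.
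\end{equation}
A.~Ionescu and W.~Schlag \cite{IS} then established asymptotic completeness for a class of perturbations which includes Agmon's potentials, real potentials in $L^{(d+1)/2}$, and certain first order operators. Their argument has three stages. The first is a uniform bound for the free resolvent, assembled from theorems of L.~H\"ormander \cite{Ho}, of C.~Kenig, A.~Ruiz, and C.~Sogge \cite{KRS}, and of A.~Ruiz and L.~Vega \cite{RV}. The second is a weighted estimate at real energies, proved by analytic interpolation, stationary phase, and maximal singular integrals. The third constructs the boundary values $R_0(\lambda\pm i0)$ of the free resolvent, uses their asymptotics at infinity, and inverts $\mathrm{Id}+R_0(\lambda\pm i0)L$ by the Fredholm alternative.

The later treatments known to us keep this last stage. S.~Huang, X.~Yao, and Q.~Zheng \cite{HYZ} use it to reach zero energy for a smaller class of potentials. K.~Taira \cite{Ta}, working with kernel bounds and fractional integration, obtains a frequency-localized weighted estimate for more general symbols, and refers to \cite{IS} for the bound on the perturbed resolvent. See also the survey \cite{Sc}.

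Our purpose is to prove the main theorem of \cite{IS} in full, with a single inequality in place of the three stages. To state the results we recall the notation of that paper. Let $d\ge2$, let $p,p'$ be as in \eqref{ST}, and put $D_0=\{|x|\le1\}$, $D_j=\{2^{j-1}<|x|\le2^j\}$ for $j\ge1$. The Agmon--H\"ormander spaces $B$ and $B^*$ have the norms
\[ \|f\|_B=\sum_{j\ge0}2^{j/2}\|f\|_{L^2(D_j)},\qquad \|u\|_{B^*}=\sup_{j\ge0}2^{-j/2}\|u\|_{L^2(D_j)}. \]
With $S_\alpha=(1-\Delta)^{\alpha/2}$, the spaces $X$ and $X^*$ consist of the tempered distributions for which
\begin{align*}
\|f\|_X&=\inf_{f=f_1+f_2}\big(\|S_{-1/(d+1)}f_1\|_{L^p}+\|S_{-1}f_2\|_B\big),\\
\|u\|_{X^*}&=\max\big(\|S_{1/(d+1)}u\|_{L^{p'}},\|S_1u\|_{B^*}\big)
\end{align*}
are finite. Writing $\langle f,u\rangle$ for $\int f\overline{u}\,dx$ and its usual extensions, we have
\begin{equation}\label{dual}
|\langle f,u\rangle|\le\|f\|_X\|u\|_{X^*},\qquad
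\|u\|_{X^*}=\sup_{\phi\in\mathcal{S},\ \|\phi\|_X\le1}|\langle u,\phi\rangle|.
\end{equation}
Sobolev's inequality and the inclusions $B\subset L^2\subset B^*$ give
\begin{equation}\label{sob}
W^{1,2}\hookrightarrow X^*,\qquad X\hookrightarrow W^{-1,2}.
\end{equation}
Finally, for $N\ge0$ and $\gamma\in(0,1]$ let
\[ \mu_{N,\gamma}(x)=\Big(\frac{1+|x|^2}{1+\gamma|x|^2}\Big)^N,\qquad\text{so that}\quad 1\le\mu_{N,\gamma}\le\gamma^{-N}. \]
The inequality on which the paper rests is the following.

\begin{theorem}\label{free}
Let $I\subset\R\setminus\{0\}$ be compact, $\lambda\in I$, $|\epsilon|\le1$, $N\ge0$, and $\gamma\in(0,1]$. Suppose that $u\in W^{1,2}$ and
\[ (-\Delta-\lambda-i\epsilon)u=f+g,\qquad \mu_{N,\gamma}f\in X,\quad g\in X. \]
Then, with $C$ depending only on $d$, $I$, and $N$,
\begin{equation}\label{eq:free}
\|\mu_{N,\gamma}u\|_{X^*}\le C\|\mu_{N,\gamma}f\|_X+C\gamma^{-N}\big(\|g\|_X+|\epsilon|^{1/2}\|u\|_{L^2}\big).
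\end{equation}
\end{theorem}

The weighted estimate \cite[Theorem 1.2]{IS} concerns $\epsilon=0$ and assumes that $u$ does not radiate at infinity. In \eqref{eq:free} that assumption has become the error term $|\epsilon|^{1/2}\|u\|_{L^2}$. For a solution of $(H-\lambda-i\epsilon)u=g$ this term is controlled by the symmetry of $H$ alone. This is why we never need a resolvent on the real axis.

\medskip
{\bf Definition} (\cite{IS}){\bf:} {\em A bounded operator $L:X^*\to X$ is an {\em admissible perturbation} if it has the following three properties.

(1) $\langle L\phi,\psi\rangle=\overline{\langle L\psi,\phi\rangle}$ for all $\phi,\psi\in\mathcal{S}(\R^d)$.

(2) Given $\varepsilon>0$ and $N\ge0$, one can find $A,R<\infty$ such that
\begin{equation}\label{adm}
\|\mu_{N,\gamma}Lu\|_X\le\varepsilon\|\mu_{N,\gamma}u\|_{X^*}+A\|u\|_{L^2(|x|\le R)}
\end{equation}
for all $u\in X^*$ and $\gamma\in(0,1]$.

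(3) There are bounded operators $A_j,B_j:X^*\to L^2$, $1\le j\le J$, with $\langle Lu,v\rangle=\sum_{j=1}^J\langle B_ju,A_jv\rangle$ for all $u,v\in X^*$.}
\medskip

In \cite{IS} the operators $A_j,B_j$ are also required to be closed in $L^2$ on suitable domains, which we shall not need. By \eqref{sob}, $H=-\Delta+L$ is bounded from $W^{1,2}$ to $W^{-1,2}$.

\begin{theorem}[Ionescu--Schlag {\cite[Theorem 1.3]{IS}}]\label{main}
Let $L$ be admissible.

(a) On the domain $\{u\in W^{1,2}:Hu\in L^2\}$ the operator $H$ is densely defined, closed, self-adjoint, and bounded from below.

(b) The set $\mathcal{E}$ of nonzero eigenvalues of $H$ meets each compact subset of $\R\setminus\{0\}$ in a finite set, and these eigenvalues have finite multiplicity.

(c) If $u$ is an eigenfunction with eigenvalue in $\mathcal{E}$, then $(1+|x|^2)^Nu\in W^{1,2}$ for every $N\ge0$.

(d) If $I\subset\R\setminus(\mathcal{E}\cup\{0\})$ is compact, then $R_L(z)=(H-z)^{-1}$ satisfies
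\begin{equation}\label{lap}
\sup_{\lambda\in I,\ 0<|\epsilon|\le1}\|R_L(\lambda+i\epsilon)\|_{X\to X^*}<\infty,
\end{equation}
and $H$ has only absolutely continuous spectrum in $I$.

(e) $\sigma_{\rm sc}(H)=\emptyset$ and $\sigma_{\rm ac}(H)=[0,\infty)$.

(f) The limits $\Omega^\pm$ exist, and their range is $L^2_{\rm ac}$.
\end{theorem}

The list of examples of admissible perturbations, \cite[Proposition 1.4]{IS}, is a separate result which we neither use nor reprove.

Apart from \eqref{ST} we rely only on textbook facts: the theorems of Sobolev and Rellich, the basic bounds for multipliers of order zero, and the elementary theory of self-adjoint operators and forms. Near a point of the sphere $|\xi|^2=\lambda$ the Helmholtz equation is a first order evolution equation in one coordinate, and \eqref{ST} is its Strichartz estimate. The bisection argument of M.~Christ and A.~Kiselev \cite{CK} turns this into an inhomogeneous estimate. We observe that a monotone weight does not disturb that argument. Hence the weighted bound costs no more than the unweighted one, and the four combinations of $L^p$ or $B$ with $L^{p'}$ or $B^*$ are handled together.

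Several other ideas are borrowed. From \cite{IS} we take the reduction to weights of one variable, the integration in the direction in which the weight decreases, the absorption and compactness arguments based on \eqref{adm}, and the $L^2\to X^*$ resolvent bound in part (f). The factorization of the symbol and the use of $L^1L^2$ norms come from \cite{AH} and \cite[Chapter XIV]{Ho}. For related uses of Strichartz or restriction estimates in proving quasimode and resolvent bounds, see \cite{KTZ}, \cite{BDK}, \cite{Cu}. Deducing a limiting absorption principle by contradiction from an a priori estimate is the method of D.~Eidus \cite{Ei}; see also \cite{IkSa}. Part (f) is the local smoothing argument of T.~Kato \cite{Ka} and R.~Lavine \cite{La} (cf.\ \cite[Section XIII.7]{RS4}), written out for completeness.

Section~\ref{sec:free} contains the proof of Theorem~\ref{free}. In Section~\ref{sec:H} we pass from $-\Delta$ to $H$, and in Section~\ref{sec:main} we deduce Theorem~\ref{main}.

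\section{Proof of Theorem \ref{free}}\label{sec:free}

Constants may depend on $d$, $I$, and $N$, but never on $\gamma$, $\lambda$, or $\epsilon$. We write $\mu(x)=\mu_{N,\gamma}(x)=\widetilde\mu(|x|)$. Since $0\le(\log\widetilde\mu)'(r)\le4N/(1+r)$,
\begin{equation}\label{mu}
|\nabla\mu|\le C\mu,\qquad \mu(x)\le C\max_{1\le j\le d}\widetilde\mu(|x_j|),
\end{equation}
and $w=\mu$ satisfies, with $M=4N$,
\begin{equation}\label{temp}
0<w(x)\le(1+|x-y|)^Mw(y)\qquad\text{for all }x,y\in\R^d.
\end{equation}

The first two lemmas are routine. They let us replace $X$ and $X^*$ by
\[ Z=L^p+B,\qquad Z^*=L^{p'}\cap B^*, \]
whose norms are monotone in the absolute value of the function. A {\em symbol} is a smooth function $a$ with $|\partial^\beta a(\xi)|\le C_\beta(1+|\xi|)^{-|\beta|}$ for all $\beta$. For a symbol $a$, the Fourier multiplier $a(D)$ is bounded on $L^q$ for $1<q<\infty$, and its kernel satisfies $|K(x)|\le C_n|x|^{-d}(1+|x|)^{-n}$ for $x\ne0$ and all $n\ge0$. These bounds depend on $a$ only through the $C_\beta$; see \cite[Chapter VI, \S\S4--5]{St}.

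\begin{lemma}\label{mult}
Let $a$ be a symbol. Then $a(D)$ is bounded on $B$ and on $B^*$. If $w$ satisfies \eqref{temp} and $f\in L^2$, then
\begin{align}
\|w\,a(D)f\|_{L^2}&\le C_{a,M}\|wf\|_{L^2},\label{m1}\\
\|w\,a(D)f\|_{Z}&\le C_{a,M}\|wf\|_{Z}\qquad\text{provided }a\in C_0^\infty.\label{m2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mult}]
If $a\in C_0^\infty$, then \eqref{temp} gives
\[ |w\,a(D)f-a(D)(wf)|\le\big[((1+|\cdot|)^M-1)|K|\big]*|wf|. \]
The $L^1$ norm of the function in brackets is bounded in terms of $M$ and the $C_\beta$. This proves \eqref{m1} for such $a$, and truncation in $\xi$ and Fatou's lemma extend it to all symbols.

An operator $T$ which satisfies \eqref{m1} for both weights $w=(1+|x|)^{\pm1}$ obeys $\|\one_{D_j}T\one_{D_k}\|_{L^2\to L^2}\le C2^{-|j-k|}$, and so is bounded on $B$ and $B^*$. This applies to $a(D)$. It also applies to convolution with $(1+|x|)^{-d-2}$, which is therefore bounded on $Z$. Now \eqref{m2} follows from $|w\,a(D)f|\le C(1+|\cdot|)^{-d-2}*|wf|$.
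\end{proof}

We write $\partial_j=\partial/\partial x_j$ for $1\le j\le d$, and $\partial_0=\mathrm{Id}$.

\begin{lemma}\label{spaces}
For $v\in X^*$ and for either $Y=L^2$ or $Y=Z^*$,
\begin{gather}
\|\mu v\|_{X^*}\le C\sum_{j=0}^d\|\mu\,\partial_jv\|_Y,\label{s1}\\
\|(1+|x|^2)^{-1}v\|_{W^{1,2}}\le C\|v\|_{X^*}.\label{s2}
\end{gather}
If $\mu f\in X$, then there are functions $f_0,\dots,f_d$ with
\begin{equation}\label{s3}
f=\sum_{j=0}^d\partial_jf_j,\qquad\sum_{j=0}^d\|\mu f_j\|_{Z\cap L^2}\le C\|\mu f\|_X.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{spaces}]
Let $P_0=S_{-2}$ and $P_j=-\partial_jS_{-2}$ for $j\ge1$, so that $\mathrm{Id}=\sum_{j=0}^d\partial_jP_j$. The multipliers of $S_1P_j$ and $S_{1/(d+1)}P_j$ are symbols. By Lemma~\ref{mult} and \eqref{sob}, each $P_j$ is thus bounded from $Y$ to $X^*$ and from $X$ to $Z\cap L^2$.

The identity $\mu v=\sum_jP_j\partial_j(\mu v)$ and \eqref{mu} now give \eqref{s1}. For \eqref{s3}, write $f=\mu^{-1}\sum_j\partial_jF_j$ with $F_j=P_j(\mu f)$, and use \eqref{mu} and
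\[ \mu^{-1}\partial_jF_j=\partial_j(\mu^{-1}F_j)+\mu^{-2}(\partial_j\mu)F_j,\qquad 1\le j\le d. \]
Finally, \eqref{s2} holds because each $\partial_jS_{-1}$ is bounded on $B^*$, and multiplication by $(1+|x|^2)^{-1}$ maps $B^*$ into $L^2$.
\end{proof}

We come to the main step. Let $\lambda\in I$ be positive, write $x=(x',t)$ with $t=x_d$, and put $k(\xi')=(\lambda-|\xi'|^2)^{1/2}$ for $|\xi'|^2<\lambda$. Let $U(t)$ be the operator on $L^2(\R^{d-1})$ with multiplier $\one_{\{|\xi'|^2<\lambda\}}e^{itk(\xi')}$. On the hemisphere $\xi_d=k(\xi')$ we have $d\xi'=\lambda^{-1/2}k\,d\sigma\le d\sigma$. Therefore \eqref{ST}, rescaled, and Plancherel's theorem give
\begin{equation}\label{hom}
\|U(t)\phi\|_{L^{p'}(\R^d)}+\|U(t)\phi\|_{L^\infty_tL^2_{x'}}\le C\|\phi\|_{L^2(\R^{d-1})}.
\end{equation}
For $\eta>0$ and $G\in L^2(\R^d)$ define
\[ T_\pm G(t)=\pm i\int_{\pm(t-s)>0}e^{-\eta|t-s|}\,U(t-s)G(s)\,ds. \]
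The Fourier multiplier of $T_\pm$ is $\one_{\{|\xi'|^2<\lambda\}}(\xi_d-k(\xi')\mp i\eta)^{-1}$.

\begin{lemma}\label{duhamel}
Let $m_\pm:\R\to[1,\infty)$ be bounded, with $m_+$ nonincreasing and $m_-$ nondecreasing. For $G,h\in L^2(\R^d)$,
\begin{align}
\|m_\pm(t)\,T_\pm G\|_{Z^*}&\le C\|m_\pm(t)\,G\|_Z,\label{d1}\\
\|T_\pm h\|_{Z^*}&\le C\eta^{-1/2}\|h\|_{L^2},\label{d2}
\end{align}
with $C$ independent of $m_\pm$ and $\eta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{duhamel}]
In \eqref{d1} we take the sign $+$; for the other sign, reverse $t$. The function $n(t)=e^{-\eta t}m_+(t)$ is decreasing, and $m_+T_+m_+^{-1}=i\mathcal{T}$, where
\[ \mathcal{T}F(t)=\int_{-\infty}^t\frac{n(t)}{n(s)}\,U(t-s)F(s)\,ds. \]
The Cauchy--Schwarz inequality on each $D_j$ shows that $B\hookrightarrow L^1_tL^2_{x'}$, and dually $L^\infty_tL^2_{x'}\hookrightarrow B^*$. So it is enough to bound the norm $\kappa$ of $\mathcal{T}:Y_1\to Y_2$, where $Y_i=L^{r_i}_tL^{q_i}_{x'}$ and
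\[ (r_1,q_1)\in\{(p,p),(1,2)\},\qquad (r_2,q_2)\in\{(p',p'),(\infty,2)\}. \]
As the multiplier of $U(t)$ has bounded support, the Hausdorff--Young and H\"older inequalities show that $U(t):L^{q_1}\to L^{q_2}$ is bounded uniformly in $t$. Also $n(t)/n(s)\le e^{-\eta(t-s)}$ for $s<t$. Hence $\kappa<\infty$, by Young's inequality.

Let $\|F\|_{Y_1}=1$. Choose $\tau\in\R$ so that $F_1=\one_{\{t<\tau\}}F$ and $F_2=\one_{\{t>\tau\}}F$ both have norm $2^{-1/r_1}$. Then
\begin{align*}
\mathcal{T}F={}&\one_{\{t<\tau\}}\mathcal{T}F_1+\one_{\{t>\tau\}}\mathcal{T}F_2\\
&+\one_{\{t>\tau\}}\frac{n(t)}{n(\tau)}\,U(t)\int_{-\infty}^\tau\frac{n(\tau)}{n(s)}\,U(s)^*F(s)\,ds.
\end{align*}
The first two terms have disjoint supports in $t$, so their sum has $Y_2$ norm at most $2^{1/r_2-1/r_1}\kappa$. In the third term both quotients are at most $1$, so its $Y_2$ norm is at most $C$, by \eqref{hom} and its dual. Thus $\kappa\le2^{1/r_2-1/r_1}\kappa+C$. Since $r_1<r_2$, this proves \eqref{d1}.

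From the multipliers we read off $T_\pm^*=T_\mp$ and $T_\pm T_\mp=(T_+-T_-)/(2i\eta)$. By \eqref{d1} with $m_\pm=1$,
\[ \|T_\mp G\|_{L^2}^2=\frac1{2i\eta}\langle(T_+-T_-)G,G\rangle\le C\eta^{-1}\|G\|_Z^2, \]
and \eqref{d2} is the dual inequality.
\end{proof}

We can now prove Theorem~\ref{free}. Put $\Lambda=\|\mu f\|_X+\gamma^{-N}\|g\|_X$. We apply \eqref{s3} to $f$, and with $N=0$ to $g$. As $\mu\le\gamma^{-N}$, the result is
\begin{equation}\label{rhs}
f+g=\sum_{j=0}^d\partial_jf_j,\qquad \sum_{j=0}^d\|\mu f_j\|_{Z\cap L^2}\le C\Lambda.
\end{equation}
In particular, by \eqref{m2},
\begin{equation}\label{rhs2}
\|\mu\,b(D)(f+g)\|_Z\le C_b\Lambda\qquad\text{for every }b\in C_0^\infty(\R^d).
\end{equation}

If $\lambda>0$, the open set
\[ O=\{\xi:\ \xi_j>0\ \text{ and }\ |\xi|^2-\xi_j^2<\lambda\ \text{ for }j=1,\dots,d\} \]
contains the point $\sqrt{\lambda/d}\,(1,\dots,1)$ of the sphere $|\xi|^2=\lambda$. So there is a finite partition $1=\chi_0+\sum_{\nu\ge1}\chi_\nu$ in which $\chi_0$ vanishes near the sphere, and each $\chi_\nu$ with $\nu\ge1$ is smooth and compactly supported in a rotated copy of $O$. We fix this partition for $\lambda=1$ and dilate it, which makes all bounds uniform in $\lambda\in I$. If $\lambda<0$ we just take $\chi_0=1$.

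For $0\le j,l\le d$, the multiplier of $\partial_l\partial_j\chi_0(D)$ divided by $|\xi|^2-\lambda-i\epsilon$ is a symbol, uniformly in $\lambda$ and $\epsilon$. By \eqref{s1}, \eqref{m1}, and \eqref{rhs},
\[ \|\mu\,\chi_0(D)u\|_{X^*}\le C\sum_{l=0}^d\|\mu\,\partial_l\chi_0(D)u\|_{L^2}\le C\Lambda. \]
For $\nu\ge1$ we use \eqref{s1} with $Y=Z^*$. It remains to show that
\begin{equation}\label{goal}
\|\mu v\|_{Z^*}\le C\Lambda+C\gamma^{-N}|\epsilon|^{1/2}\|u\|_{L^2},\qquad v=\chi(D)u,
\end{equation}
where $\chi(D)$ is any of the operators $\partial_l\chi_\nu(D)$. The weight, the norms, and \eqref{rhs2} are invariant under rotations, so we may assume that $\chi\in C_0^\infty(O)$.

On $O$ we have $|\xi|^2-\lambda=(\xi_d-k)(\xi_d+k)$, and the second factor is smooth and positive. Thus $b=\chi/(\xi_d+k)$ lies in $C_0^\infty(O)$. Let $\eta>|\epsilon|$. The equation for $u$ gives, for both signs,
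\[ (\xi_d-k\mp i\eta)\widehat v=\widehat G+\widehat{h_\pm},\qquad G=b(D)(f+g),\quad h_\pm=i\epsilon\,b(D)u\mp i\eta v. \]
Hence $v=T_\pm G+T_\pm h_\pm$, and $\|h_\pm\|_{L^2}\le C\eta\|u\|_{L^2}$. We apply Lemma~\ref{duhamel} with $m_\pm(t)=\widetilde\mu(\max(\mp t,0))$. Since $m_\pm(x_d)\le\mu(x)\le\gamma^{-N}$, it yields, together with \eqref{rhs2},
\[ \|m_\pm(x_d)v\|_{Z^*}\le C\Lambda+C\gamma^{-N}\eta^{1/2}\|u\|_{L^2}. \]
Adding the two signs we obtain the same bound for $\widetilde\mu(|x_d|)v$. The set $O$ is invariant under permutations of the coordinates, so the bound holds for every $\widetilde\mu(|x_j|)v$, and then by \eqref{mu} for $\mu v$. Letting $\eta\downarrow|\epsilon|$ gives \eqref{goal}, and Theorem~\ref{free} is proved.

\section{The operators $H-(\lambda+i\epsilon)$}\label{sec:H}

From here on $L$ is admissible, and constants may also depend on $L$. By condition (1), \eqref{sob}, and density, the form $\langle Hu,v\rangle$ is Hermitian on $W^{1,2}$.

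\begin{lemma}\label{apriori}
Let $I\subset\R\setminus\{0\}$ be compact and $N\ge0$. There are $C,R<\infty$ such that whenever $\lambda\in I$, $|\epsilon|\le1$, $\gamma\in(0,1]$, $u\in W^{1,2}$, and $g=(H-\lambda-i\epsilon)u\in X$, we have
\begin{equation}\label{ap}
\|\mu_{N,\gamma}u\|_{X^*}\le C\|u\|_{L^2(|x|\le R)}+C\gamma^{-2N}\|g\|_X.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{apriori}]
Since $\langle Hu,u\rangle$ is real,
\begin{equation}\label{im}
|\epsilon|\,\|u\|_{L^2}^2=|\Im\langle g,u\rangle|\le\|g\|_X\|u\|_{X^*}.
\end{equation}
We use Theorem~\ref{free} with $f=-Lu$, and then \eqref{adm} with a small $\varepsilon$. The term $C\varepsilon\|\mu_{N,\gamma}u\|_{X^*}$ is finite, because $\mu_{N,\gamma}u\in W^{1,2}$, so it can be moved to the left. With \eqref{im} this gives
\[ \|\mu_{N,\gamma}u\|_{X^*}\le C\|u\|_{L^2(|x|\le R)}+C\gamma^{-N}\big(\|g\|_X+\|g\|_X^{1/2}\|u\|_{X^*}^{1/2}\big). \]
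The second summand is at most $\frac12\|u\|_{X^*}+C\gamma^{-2N}\|g\|_X$. This proves \eqref{ap} for $N=0$. That case bounds $\|u\|_{X^*}$, and the general case follows.
\end{proof}

\begin{lemma}\label{compact}
Every bounded sequence in $X^*$ has a subsequence $u_n$ which converges in $L^2_{\rm loc}$ and in $\mathcal{S}'$ to some $u\in X^*$, and for which $Lu_n\to Lu$ in $X$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{compact}]
The subsequence is provided by \eqref{s2} and Rellich's theorem, and $u\in X^*$ by \eqref{dual}. By \eqref{adm} with $N=0$, $\limsup\|L(u_n-u)\|_X\le C\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

{\it Proof of part (a):} By \eqref{adm} with $N=0$ and \eqref{sob},
\[ |\langle Lu,u\rangle|\le\tfrac12\|\nabla u\|_{L^2}^2+C\|u\|_{L^2}^2,\qquad u\in W^{1,2}. \]
The form $\langle Hu,v\rangle$ on $W^{1,2}$ is therefore closed and bounded from below. It determines a self-adjoint operator which is bounded from below (see \cite[Theorem X.17]{RS2}). The domain of this operator consists of the $u\in W^{1,2}$ for which $v\mapsto\langle Hu,v\rangle$ is continuous in $L^2$, and this is the domain in (a).

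For large $c$ the operator $(H+c)^{1/2}$ is an isomorphism of $W^{1,2}$ onto $L^2$. Consequently, for $z\notin\R$, the resolvent $R_L(z)$ extends to a bounded inverse of $H-z:W^{1,2}\to W^{-1,2}$. In particular it maps $X$ into $W^{1,2}$.
\medskip

{\it Proof of part (c):} Apply \eqref{s2} to $\mu_{N+1,\gamma}u$ and let $\gamma\to0$. By Fatou's lemma,
\begin{equation}\label{fatou}
\|(1+|x|^2)^Nu\|_{W^{1,2}}\le C\sup_{0<\gamma\le1}\|\mu_{N+1,\gamma}u\|_{X^*}\qquad\text{for all }u\in X^*.
\end{equation}
Let $u$ be an eigenfunction whose eigenvalue lies in a compact set $I\subset\R\setminus\{0\}$. Then \eqref{ap} with $g=0$ gives
\begin{equation}\label{decay}
\|(1+|x|^2)^Nu\|_{W^{1,2}}\le C\|u\|_{L^2(|x|\le R)},
\end{equation}
where $C$ and $R$ depend only on $d$, $L$, $I$, and $N$.
\medskip

{\it Proof of part (b):} If (b) fails, there is an infinite orthonormal sequence of eigenfunctions $u_n$ with eigenvalues in one compact set $I\subset\R\setminus\{0\}$. By \eqref{decay} with $N=0$,
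\[ 1\le\|u_n\|_{W^{1,2}}\le C\|u_n\|_{L^2(|x|\le R)}\le C. \]
But $u_n\to0$ weakly in $L^2$, so $\|u_n\|_{L^2(|x|\le R)}\to0$ by Rellich's theorem. This is a contradiction.
\medskip

{\it Proof of part (d):} If \eqref{lap} fails, there are $u_n\in W^{1,2}$ and $z_n\in I+i[-1,1]$ with
\[ \|u_n\|_{X^*}=1,\qquad\|(H-z_n)u_n\|_X\to0. \]
We may assume that $z_n\to z$ and that $u_n\to u$ as in Lemma~\ref{compact}. Then $(-\Delta+L)u=zu$ in $\mathcal{S}'$. We let $n\to\infty$ in \eqref{ap}, keeping $\gamma$ fixed. For $N=0$ we find $1\le C\|u\|_{L^2(|x|\le R)}$, so $u\ne0$. For $N=1$ we find, using \eqref{dual}, that $\|\mu_{1,\gamma}u\|_{X^*}\le C$ with $C$ independent of $\gamma$. By \eqref{fatou}, $u\in W^{1,2}$. Thus $z$ is an eigenvalue of the self-adjoint operator $H$. It must be real, so $z\in I\cap\mathcal{E}$, which is impossible. This proves \eqref{lap}.

By (b), the set $\mathcal{O}=\R\setminus(\mathcal{E}\cup\{0\})$ is open. For $f\in\mathcal{S}$, the Poisson integral of the spectral measure of $f$ is $\pi^{-1}\Im\langle R_L(\lambda+i\epsilon)f,f\rangle$. By \eqref{lap} it stays bounded as $\epsilon\downarrow0$, locally uniformly in $\lambda\in\mathcal{O}$. So this measure is absolutely continuous on $\mathcal{O}$, and by density the same is true for every $f\in L^2$.
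\medskip

{\it Proof of part (e):} The complement of $\mathcal{O}$ is countable and so carries no continuous measure. Hence $\sigma_{\rm sc}(H)=\emptyset$, and $L^2_{\rm ac}$ is the range of $\one_{\mathcal{O}}(H)$. We show next, without using the rest of (e), that the restriction of $H$ to $L^2_{\rm ac}$ is unitarily equivalent to $H_0$. This gives $\sigma_{\rm ac}(H)=[0,\infty)$.
\medskip

{\it Proof of part (f):} Fix a real function $\varphi\in C_0^\infty(\mathcal{O})$. We first show that every bounded operator $A:X^*\to L^2$ satisfies
\begin{equation}\label{smooth}
\int_\R\|A\varphi(H)e^{-itH}f\|_{L^2}^2\,dt\le C\|f\|_{L^2}^2.
\end{equation}
Let $I\subset\mathcal{O}$ be a compact neighborhood of the support of $\varphi$, and let $0<\epsilon\le1$. For $\lambda\in I$, \eqref{im} and \eqref{lap} give $\epsilon\|R_L(\lambda-i\epsilon)\|_{X\to L^2}^2\le C$. By duality,
\[ \epsilon\,\|R_L(\lambda+i\epsilon)\varphi(H)\|_{L^2\to X^*}^2\le C. \]
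This also holds for real $\lambda\notin I$, where $R_L(\lambda+i\epsilon)\varphi(H)$ is uniformly bounded from $L^2$ to $W^{1,2}$. Since $\int e^{it\lambda-\epsilon|t|}e^{-itH}\,dt=2\epsilon R_L(\lambda+i\epsilon)R_L(\lambda-i\epsilon)$, Plancherel's theorem and the spectral theorem yield
\[ \int_\R e^{-2\epsilon|t|}\|A\varphi(H)e^{-itH}f\|_{L^2}^2\,dt\le C\epsilon\int_\R\|R_L(\lambda-i\epsilon)f\|_{L^2}^2\,d\lambda=C\pi\|f\|_{L^2}^2. \]
Letting $\epsilon\to0$ proves \eqref{smooth}. The same bound holds for $H_0$, because $L=0$ is admissible and $H_0$ has no eigenvalues.

Let $W(t)=\varphi(H)e^{itH}e^{-itH_0}\varphi(H_0)$. By condition (3), for $f,g\in L^2$,
\[ \frac{d}{dt}\langle W(t)f,g\rangle=i\sum_{j=1}^J\big\langle B_j\varphi(H_0)e^{-itH_0}f,\;A_j\varphi(H)e^{-itH}g\big\rangle. \]
We integrate over $[t_1,t_2]$ and use the Cauchy--Schwarz inequality and \eqref{smooth}. Taking the supremum over unit vectors $g$, we see that $W(t)f$ is Cauchy as $t\to\pm\infty$. Taking it over $f$, we see the same for $W(t)^*g$.

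It remains to remove the cutoffs. By Lemma~\ref{compact} and \eqref{sob}, the operators
\[ R_L(\pm i)-R_0(\pm i)=-R_L(\pm i)LR_0(\pm i) \]
are compact on $L^2$. By the Stone--Weierstrass theorem, so is $\varphi(H)-\varphi(H_0)$. If $f=\varphi(H_0)f$, then
\[ e^{itH}e^{-itH_0}f-W(t)f=e^{itH}\big(\varphi(H_0)-\varphi(H)\big)e^{-itH_0}f\to0 \]
as $t\to\pm\infty$, because $e^{-itH_0}f\to0$ weakly by the Riemann--Lebesgue lemma. In the same way, if $g=\varphi(H)g$, then $g\in L^2_{\rm ac}$ and $e^{itH_0}e^{-itH}g-W(t)^*g\to0$. As $\varphi$ varies, such $f$ are dense in $L^2$ and such $g$ are dense in $L^2_{\rm ac}$. Therefore $\Omega^\pm$ exist, and the limits
\[ g_\pm=\lim_{t\to\mp\infty}e^{itH_0}e^{-itH}g \]
exist for all $g\in L^2_{\rm ac}$.

The operators $\Omega^\pm$ are isometries with $e^{-isH}\Omega^\pm=\Omega^\pm e^{-isH_0}$, so their ranges lie in $L^2_{\rm ac}$. Conversely, every $g\in L^2_{\rm ac}$ equals $\Omega^\pm g_\pm$. This proves (f), together with the unitary equivalence used in (e). \qed

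\end{document}
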